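\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\GLB}{\mathsf{GLB}}
\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\Prov}{\mathsf{Pr}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\tri}{\triangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\renewcommand{\phi}{\varphi}
\newcommand{\nat}{\mathbb{N}}

\begin{document}

\title{Realizing modal theories by provability and $n$-provability}
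\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{modal theory} of a sequence of arithmetical sentences consists of the bimodal formulas that become provable in a theory $T$ when the variables are replaced by these sentences and the modalities are read as provability and $n$-provability. We determine the modal theories of recursive sequences for every sound r.e.\ extension $T$ of Peano arithmetic and every $n\geq 2$, and also for $\omega$-provability in place of $n$-provability. They are exactly the r.e.\ theories over Japaridze's logic $\GLB$ that have an iterated disjunction property. This extends Shavrukov's theorem on the subalgebras of diagonalizable algebras to the bimodal provability algebra. In particular, all these algebras embed into one another, whatever the strength of $T$.

We also find the limits of such a description. For $n=1$ the criterion holds for decidable theories, but in general realizability is $\Sigma_3$-complete. With ordinary provability and two or more further modalities, the analogue of Shavrukov's theorem always fails.
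\end{abstract}

\section{Introduction}

A sentence is \emph{$n$-provable} in a theory $T$ if it follows in $T$ from a true $\Pi_n$-sentence. The corresponding predicates $[n]_T$ act on the Lindenbaum algebra of $T$ and turn it into the \emph{graded provability algebra}, on which the algebraic approach to ordinal analysis is based~\cite{Bek05}. Its identities are given by Japaridze's logic $\GLP$~\cite{Jap86,Ign93}. Japaridze's own interpretation used the $\omega$-rule. Its first two modalities are provability and \emph{$\omega$-provability}, and their logic is known as $\GLB$~\cite{Boo93}.

Kolmakov and Beklemishev~\cite{KB19} studied the \emph{provably $n$-provable} sentences, that is, the solutions of the equation $[n]_T\,p=\top$ in this algebra. For $T=\PA$ they are the theorems of a progression of local reflection principles of length $\varepsilon_0$. Beklemishev~\cite{Bek24} placed this result in the setting of arithmetical unification. He observed that the completeness theorem of Japaridze and Ignatiev decides the solvability of any \emph{finite} system of modal equations and inequations.

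Finite systems do not capture everything. A tuple of sentences satisfies infinitely many equations, and together they determine the subalgebra that it generates. So which sets of equations are the complete descriptions of tuples of sentences? For ordinary provability the answer is Shavrukov's theorem~\cite{Sha93}, extended to weak theories by Zambella~\cite{Zam94}. An r.e.\ diagonalizable algebra embeds into the algebra of a $\Sigma_1$-sound theory if and only if it is nontrivial and $\Box a\vee\Box b=\top$ implies $a=\top$ or $b=\top$. Later work showed that the full algebras depend on the theory~\cite{Sha93b}, and that bimodal algebras make finer distinctions~\cite{Kol24}. We know of no earlier analogue of the embedding theorem for provability together with $n$-provability or $\omega$-provability.

We prove such an analogue. Let $T$ be a sound r.e.\ extension of $\PA$, and let $\tri$ denote $\omega$-provability or $n$-provability for some $n\geq2$. An r.e.\ $\GLB$-algebra embeds recursively into the algebra of $T$ if and only if it is nontrivial and, for all $k$,
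$$
\tri^k(\Box a\vee\Box b)=\top\quad\text{implies}\quad a=\top\ \text{ or }\ b=\top
$$
(Theorem~\ref{th:main}). This describes all finitely generated subalgebras. Neither $T$ nor $n$ occurs in the condition. Thus the ordinals that measure provable $n$-provability in~\cite{KB19} leave no trace on the finitely generated subalgebras when $n\geq 2$.

The case $n=1$ is different. The criterion still holds for decidable algebras, and for algebras having a suitable ultrafilter at a level below $\varepsilon_0$ of the Ershov hierarchy (Theorem~\ref{th:one} and Corollary~\ref{cor:dec}). In general, however, embeddability is $\Sigma_3$-complete (Theorem~\ref{th:sigma3}). Finally, among the finite reducts of the graded algebra that retain ordinary provability, the analogue of Shavrukov's theorem holds precisely for the sets of modalities $\{0\}$ and $\{0,n\}$ with $n\geq2$ (Theorem~\ref{th:all}). For the other reducts we show that the universal theory does not characterize the r.e.\ subalgebras; we do not give a substitute description.

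Section 2 fixes the terminology, and Section 3 contains the modal facts that we need. The construction is described in Section 4 and verified in Section 5. Section 6 treats $1$-provability, and Section 7 treats three or more modalities.

The construction descends from Solovay's~\cite{Sol76}. The use of one process per modality is due to Japaridze, and the idea of enumerating a modal theory through verified finite approximations comes from Shavrukov and Zambella. The new feature is the second process. It runs through infinite maximal consistent sets, each computed from its predecessor, and it is allowed to move infinitely often. Section 7 uses an argument of Pakhomov and Walsh~\cite{PW21}.

\section{Preliminaries}

Throughout, $T$ and $U$ are sound r.e.\ extensions of $\PA$ in the language of arithmetic, and $\Box_T=[0]_T$ is the standard provability predicate. We omit corners and numerals under provability predicates, and write $\la n\ra_T$ for $\neg[n]_T\neg$.

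Following Ignatiev~\cite{Ign93}, we work with an abstract second predicate. A \emph{strong provability predicate of level $n\geq1$} over $T$ is a $\Sigma_{n+1}$-formula $\Prov(x)$ such that:
\begin{itemize}
\item[(P1)] $T\vdash\forall\phi\,(\Box_T\phi\imp\Prov\,\phi)$;
\item[(P2)] $T\vdash\forall\phi,\psi\,(\Prov(\phi\imp\psi)\wedge\Prov\,\phi\imp\Prov\,\psi)$;
\item[(P3)] $T\vdash\forall\vec x\,(\sigma(\vec x)\imp\Prov\,\sigma(\vec x))$ for every $\Sigma_{n+1}$-formula $\sigma$;
\item[(P4)] if $\nat\models\Prov\,\phi$, then $\nat\models\phi$.
\end{itemize}
The predicate $[n]_T$ is of level $n$. The predicate of $\omega$-provability,
$$\exists\psi\,\bigl(\forall x\,\Box_T\psi(x)\wedge\Box_T(\forall x\,\psi(x)\imp\phi)\bigr),$$
is of level $2$ (see~\cite{Boo93,Bek05}).

A relation is \emph{$\Delta_{n+1}$ in $T$} if it is given by a $\Sigma_{n+1}$-formula that is $T$-equivalent to a $\Pi_{n+1}$-formula. We use two standard facts, both formalizable in $\PA$. A relation decided by a provably total algorithm with $\Delta_{n+1}$ oracles is again $\Delta_{n+1}$. A relation is $\Delta_2$ in $T$ if and only if it is the limit of a provably recursive approximation whose convergence is provable in $T$.

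Let $\Fm=\{A_0,A_1,\dots\}$ be the set of formulas in the variables $p_0,p_1,\dots$ and the modalities $\Box,\tri$. Besides tautologies, the axioms of $\GLB$ are the distribution axiom and L\"ob's axiom for each modality, together with
$$\Box A\imp\tri A,\qquad \neg\Box A\imp\tri\neg\Box A.$$
The rules are modus ponens and $A/\Box A$. The logic proves $\Box A\imp\Box\Box A$ and $\tri A\imp\tri\tri A$, hence also $\Box A\imp\tri\Box A$. Beklemishev~\cite{Bek10} reduced derivability in $\GLP$, whose bimodal fragment is $\GLB$, to validity in finite frames by an argument formalizable in elementary arithmetic $\EA$. Accordingly, we use a definition of derivability that is $\Delta_1$ in $\PA$ and is provably closed under the axioms and rules.

A set of formulas is \emph{consistent} if $\GLB$ refutes no finite conjunction of its members. A \emph{world} is a maximal consistent set. The \emph{completion} of a consistent set is the world obtained by adding, for $i=0,1,\dots$, the formula $A_i$ if this preserves consistency, and $\neg A_i$ otherwise.

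A \emph{modal theory} is a set $\Lambda$ containing the axioms of $\GLB$ and closed under its two rules; it need not be closed under substitution. The countable $\GLB$-algebras are the Lindenbaum algebras of modal theories, and an algebra is called r.e.\ if it is presented by an r.e.\ theory.

A \emph{realization} in $(T,\Prov)$ assigns a sentence $p_i^*$ to each variable. It extends to all formulas by reading $\Box$ as $\Box_T$ and $\tri$ as $\Prov$. By (P1)--(P3) the Lindenbaum algebra of $T$ with these two operators is a $\GLB$-algebra, which we denote by $\G(T,\Prov)$. We call $\Lambda$ \emph{realizable} in $(T,\Prov)$ if there is a recursive realization with
$$\Lambda=\{A\mid T\vdash A^*\}.$$
This says that the algebra of $\Lambda$ embeds recursively into $\G(T,\Prov)$.

\section{Roots and the disjunction property}

A modal theory $\Lambda$ has the \emph{iterated disjunction property} (IDP) if $\bot\notin\Lambda$ and, for all $k\geq0$,
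$$\tri^k(\Box A\vee\Box B)\in\Lambda\quad\Longrightarrow\quad A\in\Lambda\ \text{ or }\ B\in\Lambda.$$
For $P\subseteq X\subseteq\Fm$ put
\begin{align*}
\Diag(X,P)&:=\{\Box B\mid B\in P\}\cup\{\neg\Box B\mid B\in X\setminus P\},\\
\Refl(X)&:=\{\tri B\imp B\mid B\in X\}.
\end{align*}
A \emph{root} of $\Lambda$ is a world containing $\Diag(\Fm,\Lambda)\cup\Refl(\Fm)$. If $\Lambda=\{A\mid T\vdash A^*\}$, then $\{A\mid\nat\models A^*\}$ is a root, by (P4) and the soundness of $T$.

\begin{lemma}\label{lm:root}
A modal theory has a root if and only if it has IDP.
\end{lemma}
\begin{proof}
A root of $\Lambda$ contains $\Lambda$, since it contains $\Box A\imp A$ for all $A$. If it contains $\tri^k(\Box A\vee\Box B)$, then it contains $\Box A$ or $\Box B$. This gives IDP.

Conversely, assume that $\Lambda$ has IDP but no root. Then $\Lambda$ contains a formula
$$R\imp\Box C_1\vee\dots\vee\Box C_m,$$
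where $R$ is a conjunction of $k$ members of $\Refl(\Fm)$ and no $C_j$ is in $\Lambda$. Adding $\Box\bot$, we may assume $m\geq1$. If $C,C'\notin\Lambda$, then $C'':=\Box C\vee\Box C'$ is not in $\Lambda$, and $C''$ implies $\Box C''$. So we may assume that $R\imp\Box C\in\Lambda$ for a single $C\notin\Lambda$.

The formula $\tri\neg R\imp\tri^{k+1}\bot$ is derivable from the axioms for $\tri$ alone. Indeed, each instance of reflection fails at no more than one point of a chain in a transitive Kripke model (see~\cite{Bek05}). Since $\neg\Box C\imp\tri\neg\Box C$ is an axiom, we get $\neg\Box C\imp\tri^{k+1}\bot\in\Lambda$. Also $\GLB\vdash\Box C\imp\tri^{k+1}\Box C$. Hence $\tri^{k+1}\Box C\in\Lambda$, and IDP yields $C\in\Lambda$, a contradiction.
\end{proof}

The next lemma, a variant of the Kleene--Aczel slash, supplies examples. Given $\Lambda$ and an assignment $v$ of $\top$ or $\bot$ to the variables, define variable-free formulas $A^v$ as follows. Put $p_i^v:=v(p_i)$, let the translation commute with the Boolean connectives and $\tri$, and put
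$$(\Box A)^v:=\Box(A^v)\ \text{ if }A\in\Lambda,\qquad(\Box A)^v:=\bot\ \text{ otherwise}.$$

\begin{lemma}\label{lm:slash}
Let $\Lambda$ be generated by a set $E$, and suppose $\GLB\vdash A^v$ for all $A\in E$. Then $\Lambda$ has a root. If $E$ is r.e.\ and $v$ is $\Delta_2$ in $\PA$, then it has a root that is $\Delta_2$ in $\PA$.
\end{lemma}
\begin{proof}
We show by induction on derivations that $\GLB\vdash A^v$ for all $A\in\Lambda$. An axiom of $\GLB$ translates into an instance of the same axiom, or into an implication with the premise $\bot$, or into $\neg\bot\imp\tri\neg\bot$, up to propositional equivalence. Here we use that $\Lambda$ is closed under modus ponens, and that $\Box A\imp A\in\Lambda$ if and only if $A\in\Lambda$. The rule $A/\Box A$ is applied only to members of $\Lambda$, so it is preserved too.

Let $\Gamma_0$ be the set of variable-free formulas that are true under the interpretation in $(\PA,[1]_\PA)$. It is recursive~\cite{Ign93}. Then $\Gamma:=\{A\mid A^v\in\Gamma_0\}$ is a world containing $\Refl(\Fm)$, and $\Box A\in\Gamma$ holds exactly when $A\in\Lambda$. Membership in $\Gamma$ is decided by finitely many queries to $\Lambda$, $v$ and $\Gamma_0$.
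\end{proof}

Our construction passes from one world to another by the following operation.

\begin{lemma}\label{lm:succ}
Let $w$ be a world with $\tri C\notin w$. Then the set
$$S:=\{B,\tri B\mid\tri B\in w\}\cup\{\neg C,\tri C\}$$
is consistent. Its completion $w[C]$ is computable from $w$, uniformly in $C$, and contains the same formulas of the form $\Box B$ as $w$. All this is provable in $\PA$ for definable $w$.
\end{lemma}
\begin{proof}
For a formula $D$ put $D':=(\neg C\wedge\tri C\imp\neg D)$. We claim that $S\cup\{D\}$ is inconsistent if and only if $\tri D'\in w$. If $\tri D'\in w$, then $D'\in S$, so $S$ refutes $D$. If $S$ refutes $D$, then $\GLB\vdash B\wedge\tri B\imp D'$ for some $B$ with $\tri B\in w$, whence $\tri D'\in w$.

For $D=\top$ the formula $\tri D'$ is equivalent to $\tri(\tri C\imp C)$, which is not in $w$ by L\"ob's axiom. So $S$ is consistent. The claim also shows that each step of the completion takes one query to $w$. Finally, if $L\in w$ is $\Box B$ or $\neg\Box B$, then $\tri L\in w$, and so $L\in S$.
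\end{proof}

\section{The construction}\label{sec:con}

Fix $T$, a strong provability predicate $\Prov$ of level $n$, and an r.e.\ modal theory $\Lambda$ with a root $\Gamma$. Let $\Lambda_t$ be the finite part of $\Lambda$ enumerated in $t$ steps, and put $F_s:=\{A_0,\dots,A_{s-1}\}$.

Reasoning in $T$, we shall define a world $w$. The definition refers to the G\"odel number of a formula $W(x)$, which is chosen by the diagonal lemma so that
\begin{equation}\label{eq:W}
T\vdash\forall B\,(W(B)\eqv B\in w).
\end{equation}

\paragraph{The first process.} It produces finite sets $P_t\subseteq X_t$ and a finite consistent set $\Theta_t\supseteq\Diag(X_t,P_t)$. Initially all three are empty. At step $t$ we use the first clause that applies.
\begin{itemize}
\item[(A)] There is a $C\in X_t\setminus P_t$ such that $W(C)$ has a $T$-proof with code at most $t$. Take the first such $C$ and put $X_{t+1}:=X_t$. Choose the least set $P_{t+1}$ such that $P_t\cup\{C\}\subseteq P_{t+1}\subseteq X_t$ and
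$$\Theta_{t+1}:=\Diag(X_t,P_{t+1})\cup P_t\cup\{\neg C\}$$
is consistent. We call this a \emph{$\Box$-move for $C$}.
\item[(B)] No $\Box$-move has been made, $X_t=F_s$, and the set
\begin{equation}\label{eq:B}
\Diag(F_{s+1},\Lambda_t\cap F_{s+1})\cup\Refl(F_{s+1})
\end{equation}
is consistent. Take this set as $\Theta_{t+1}$, and put $X_{t+1}:=F_{s+1}$ and $P_{t+1}:=\Lambda_t\cap F_{s+1}$.
\item[(C)] Otherwise nothing changes.
\end{itemize}
The choice in (A) is possible. The set $\Diag(X_t,P_t)$ is consistent and contains $\neg\Box C$, so by L\"ob's axiom $\{B,\Box B\mid B\in P_t\}\cup\{\neg C,\Box C\}$ is consistent. Any consistent way of deciding the formulas $\Box B$, $B\in X_t$, over this set gives a suitable $P_{t+1}$.

Thus the process is provably recursive, and the sets $X_t$ and $P_t$ increase. Put
$$X:=\bigcup_tX_t,\qquad P:=\bigcup_tP_t,\qquad\Theta:=\{A\mid A\in\Theta_t\text{ for all large }t\}.$$

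\begin{lemma}\label{lm:first}
Provably in $T$:
\begin{itemize}
\item[(i)] There are finitely many $\Box$-moves, and if there is one, then $X$ is finite.
\item[(ii)] $\Theta$ is consistent and contains $\Diag(X,P)$. If there is no $\Box$-move, it contains $\Refl(X)$. If the last $\Box$-move is made at step $u$ for $C$, it contains $P_u\cup\{\neg C\}$.
\item[(iii)] If $B\in X$ and $\Box_TW(B)$, then $B\in P$.
\end{itemize}
\end{lemma}
\begin{proof}
After the first $\Box$-move the set $X_t$ is fixed, and each $\Box$-move enlarges $P_t$. This proves (i). Every finite subset of $\Theta$ lies in some $\Theta_t$, so $\Theta$ is consistent. The rest of (ii) is read off from the clauses. If (iii) failed for $B$, then clause (A) would apply at all large steps, contrary to (i).
\end{proof}

The second process needs a starting point. We isolate this requirement as a hypothesis.
\begin{itemize}
\item[(H)] There is a set $w_0$, $\Delta_{n+1}$ in $T$, such that $T$ proves that $w_0$ is a world containing $\Theta$.
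\end{itemize}

\begin{lemma}\label{lm:H}
Hypothesis \textup{(H)} holds if $n\geq2$.
\end{lemma}
\begin{proof}
The set $\Theta$ is $\Sigma_2$, so consistency of a formula with $\Theta$ is $\Pi_2$. Hence the completion of $\Theta$ is $\Delta_3$ in $T$.
\end{proof}

This is the only place where $n\geq2$ is used. Until the end of the proof of Proposition~\ref{pr:real} we assume only (H).

\paragraph{The second process.} Write $\Prov(x)$ as $\exists y\,\Prf(y,x)$ with $\Prf\in\Pi_n$. Given $w_t$, look for a formula $C\in X_t$ such that
$$\tri C\notin w_t\quad\text{and}\quad\exists y\leq t\;\Prf(y,\gn{W(C)}).$$
If there is one, take the first and put $w_{t+1}:=w_t[C]$. We call this a \emph{$\tri$-move for $C$}. Otherwise put $w_{t+1}:=w_t$.

By Lemma~\ref{lm:succ} and induction on $t$, the theory $T$ proves that all $w_t$ are defined and are worlds. The relation $A\in w_t$ is $\Delta_{n+1}$ in $T$. The set $\{A\mid A\in w_t\text{ for all large }t\}$ is consistent, and we define $w$ to be its completion. If there are only finitely many $\tri$-moves, then $w$ is the last of the worlds $w_t$.

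\begin{lemma}\label{lm:second}
Provably in $T$:
\begin{itemize}
\item[(i)] $\Box B\in w$ if and only if $\Box B\in w_0$; and $\tri B\in w$ if and only if $\tri B\in w_t$ for some $t$.
\item[(ii)] For each formula at most one $\tri$-move is made. If $B\in X$ and $\Prov\,W(B)$, then $\tri B\in w$.
\item[(iii)] Let $\tri B\in w_t$. If $B\in w_t$, or if $W(C)$ holds for some $C\notin w_t$, then $W(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A $\tri$-move preserves all formulas $\Box B$, $\neg\Box B$ and $\tri B$.

(ii) After a $\tri$-move for $C$, the formula $\tri C$ belongs to all later worlds. Suppose that $B\in X$ and $\Prov\,W(B)$, but $\tri B$ is in no $w_t$. Then at every large step a $\tri$-move is made for a formula that precedes $B$. This is impossible, as there are finitely many such formulas.

(iii) If a $\tri$-move is made at a step $u\geq t$, then $B\in w_{u'}$ for all $u'>u$, so $B\in w$. Otherwise $w=w_t$. In that case the second alternative contradicts~\eqref{eq:W}, and the first gives $B\in w$.
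\end{proof}

\section{The embedding theorem}

The next lemma says that $w$ interprets both modalities correctly on $X$.

\begin{lemma}\label{lm:truth}
Provably in $T$, for all $B\in X$:
\begin{itemize}
\item[(i)] $W(\tri B)\eqv\Prov\,W(B)$;
\item[(ii)] $W(\Box B)\eqv\Box_TW(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
We argue in $T$. By Lemmas~\ref{lm:first}(ii) and~\ref{lm:second}(i), for $B\in X$ we have $\Box B\in w$ if and only if $B\in P$. The implications from right to left now follow from Lemmas~\ref{lm:second}(ii) and~\ref{lm:first}(iii).

(i) Let $\tri B\in w_t$. We claim that either $B\in w_t$, or there is a $C\notin w_t$ with $\Prov\,W(C)$. If a $\tri$-move was made before step $t$, let $C$ be the formula of the last such move. Otherwise $w_t=w_0\supseteq\Theta$. If there is a $\Box$-move, let $C$ be the formula of the last one, and use (P1). If there is none, then $\Refl(X)\subseteq w_0$, and so $B\in w_t$. This proves the claim.

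The statements $\tri B\in w_t$, $B\in w_t$ and $C\notin w_t$ are $\Sigma_{n+1}$. By (P3), those that are true hold under $\Prov$. By (P1), Lemma~\ref{lm:second}(iii) also holds under $\Prov$. In either case of the claim, (P2) gives $\Prov\,W(B)$.

(ii) First we prove the following in $T$.
\begin{itemize}
\item[($*$)] Let $B\in P_t$. Suppose that no $\Box$-move is made before step $t$, or that the last one before step $t$ is for a formula $C$ such that $W(C)$. Then $W(B)$.
\end{itemize}
We have $\Box B\in w_0$, hence $\tri B\in w_0$. If the last $\Box$-move is made at a step $u\geq t$, then $B\in P_u\subseteq w_0$. If there is no $\Box$-move at all, then $B\in w_0$ because $\Refl(X)\subseteq w_0$. In the remaining case the move for $C$ is the last one, so $C\notin w_0$ while $W(C)$ holds. In all three cases Lemma~\ref{lm:second}(iii), applied to $w_0$, gives $W(B)$.

Now let $B\in P_t$. The course of the first process before step $t$ is described by a true $\Sigma_1$-sentence, which is therefore $T$-provable. If it includes a $\Box$-move for $C$, then $\Box_TW(C)$ by clause (A). So the hypotheses of ($*$) hold under $\Box_T$, and we get $\Box_TW(B)$.
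\end{proof}

Since $T$ is sound, all the preceding lemmas are true in the standard model.

\begin{lemma}\label{lm:standard}
In the standard model no $\Box$-move is made, $X=\Fm$ and $P=\Lambda$.
\end{lemma}
\begin{proof}
Suppose that a $\Box$-move is made. Then $X$ is finite, so there are finitely many moves of both kinds. Let $C$ be the formula of the last $\tri$-move, or of the last $\Box$-move if there is no $\tri$-move. Then $C\notin w$ and $\Prov\,W(C)$. This contradicts (P4) and~\eqref{eq:W}.

For each $s$ and all large $t$ we have $\Lambda_t\cap F_{s+1}=\Lambda\cap F_{s+1}$. The set~\eqref{eq:B} is then contained in the root $\Gamma$, and so it is consistent. Hence clause (B) is used infinitely often, which gives $X=\Fm$ and $P=\Lambda$.
\end{proof}

\begin{proposition}\label{pr:real}
If \textup{(H)} holds, then $\Lambda$ is realizable in $(T,\Prov)$.
\end{proposition}
\begin{proof}
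Put $p_i^*:=W(p_i)$. For each formula $B$, the statement $B\in X$ is a true $\Sigma_1$-sentence, so $T$ proves it. By induction on $B$ we obtain
$$T\vdash B^*\eqv W(B).$$
The Boolean steps hold because $w$ is provably a world, and the modal steps follow from Lemma~\ref{lm:truth}. Consequently, in the standard model,
$$T\vdash B^*\iff\Box_TW(B)\iff\Box B\in w\iff B\in P\iff B\in\Lambda.$$
\end{proof}

\begin{theorem}\label{th:main}
Let $T$ be a sound r.e.\ extension of $\PA$. Let $\Prov$ be $\omega$-provability, $n$-provability with $n\geq2$, or any other strong provability predicate of level at least $2$ over $T$. A modal theory is realizable in $(T,\Prov)$ if and only if it is r.e.\ and has the iterated disjunction property.
\end{theorem}
\begin{proof}
A realizable theory is r.e.\ and has a root, so it has IDP by Lemma~\ref{lm:root}. The converse follows from Lemmas~\ref{lm:root} and~\ref{lm:H} and Proposition~\ref{pr:real}.
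\end{proof}

A realization of finitely many variables is automatically recursive. So we obtain the following description.

\begin{corollary}
For $T$ and $\Prov$ as in Theorem~\ref{th:main}, the finitely generated subalgebras of $\G(T,\Prov)$ are, up to isomorphism, exactly the finitely generated r.e.\ $\GLB$-algebras with IDP.
\end{corollary}

The algebra of a sound theory is itself r.e.\ and has a root, so the theorem applies to it.

\begin{corollary}
Let $T$ and $\Prov$ be as in Theorem~\ref{th:main}. For every sound $U$ and every strong provability predicate $\Prov'$ over $U$, of any level, $\G(U,\Prov')$ embeds recursively into $\G(T,\Prov)$. In particular, all the algebras $\G(U,[n]_U)$ with $n\geq2$ embed into one another.
\end{corollary}

\section{The case of $1$-provability}

In this section $\Prov$ has level $1$. The completion of $\Theta$ is now too complex to serve as $w_0$. It can be replaced by a limit of approximations, provided that $T$ proves their convergence.

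\begin{theorem}\label{th:one}
If an r.e.\ modal theory has a root that is $\Delta_2$ in $T$, then it is realizable in $(T,\Prov)$.
\end{theorem}
\begin{proof}
Let $g(A,t)$ be a provably recursive approximation to the root $\Gamma$ whose convergence is provable in $T$. We change clause (B). For each $A\in F_{s+1}$, add to the set~\eqref{eq:B} the formula $A$ if $g(A,t)=1$, and the formula $\neg A$ otherwise. For fixed $s$ and large $t$ the enlarged set is still contained in $\Gamma$. So Lemmas~\ref{lm:first}, \ref{lm:second}, \ref{lm:truth} and~\ref{lm:standard} keep their proofs, and it remains to verify (H).

Let $u_t$ be the completion of the finite set $\Theta_t$. The relation $A\in u_t$ is provably recursive. We show in $T$ that it converges for each $A$. This is clear if $\Theta_t$ is eventually constant. Otherwise there is no $\Box$-move and clause (B) is used infinitely often. Then, for large $t$, we have $A\in u_t$ if and only if $g(A,t')=1$, where $t'$ is the last step before $t$ at which (B) was used. As $t'$ tends to infinity with $t$, the limit exists.

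Put $w_0:=\lim_tu_t$. This set is $\Delta_2$ in $T$, and it is provably a world containing $\Theta$. Now apply Proposition~\ref{pr:real}.
\end{proof}

Recall that a set is \emph{$\alpha$-c.e.}\ if it has a recursive approximation together with a recursive ordinal counter below $\alpha$ that never increases and drops at each change of value. We use the standard notations below $\varepsilon_0$.

\begin{corollary}\label{cor:dec}
Every decidable modal theory with IDP is realizable in $(T,\Prov)$. So is every r.e.\ modal theory that has an $\alpha$-c.e.\ root for some $\alpha<\varepsilon_0$.
\end{corollary}
\begin{proof}
If $\Lambda$ is decidable, then $\Diag(\Fm,\Lambda)\cup\Refl(\Fm)$ is r.e., so its completion is $\Delta_2$ in $\PA$. For the second claim, slow the approximation down to make it provably recursive, and ignore any change at which the counter fails to drop. Then $\PA$ proves convergence by transfinite induction up to $\alpha$.
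\end{proof}

We give two applications to provable $n$-provability, valid for all $n\geq1$. In both, Lemma~\ref{lm:slash} provides a root that is $\Delta_2$ in $\PA$, so Theorems~\ref{th:main} and~\ref{th:one} apply. The first says that there is a provably $n$-provable sentence with no other modal properties.

\begin{corollary}
For each $n\geq1$ there is a sentence $\phi$ such that, with $\tri$ read as $[n]_T$, the theory $T$ proves $A(\phi)$ if and only if $A(p)$ belongs to the modal theory generated by $\tri p$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lm:slash} with $E=\{\tri p\}$ and $v(p)=\top$.
\end{proof}

This fails for $\EA$ and $n=1$. If $\EA\vdash[1]_\EA\phi$, then by~\cite{KB19} the sentence $\phi$ follows from finitely many instances of local reflection. Hence $\EA\vdash Q_k(\phi)$ for some $k$, where $Q_1:=p$ and $Q_{k+1}:=p\vee\Box Q_k$ (see~\cite{Bek24}). But $Q_k$ does not follow from $\tri p$, as the substitution of $\neg\Box^k\bot$ for $p$ shows.

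The second application concerns the theories $\{\phi\mid T\vdash[n]_T^k\phi\}$, $k\geq0$, which arise by iterating the operation studied in~\cite{KB19}. Their propositional structure can be prescribed at will.

\begin{corollary}
Let $n\geq1$, and let $K_0\subseteq K_1\subseteq\cdots$ be a uniformly r.e.\ chain of consistent, deductively closed sets of classical propositional formulas. There is a recursive realization such that, for all $k$ and all propositional $A$, we have $T\vdash[n]_T^kA^*$ if and only if $A\in K_k$.
\end{corollary}
\begin{proof}
Let $\Lambda$ be generated by $\{\tri^kA\mid A\in K_k\}$. Lemma~\ref{lm:slash} applies with the assignment given by the Lindenbaum completion of $\bigcup_kK_k$. It remains to show that $\tri^kA\notin\Lambda$ if $A\notin K_k$.

Substitute constants for the variables so that $K_k$ becomes true and $A$ false. Every axiom of $\Lambda$ then follows from $\tri^{k+1}\bot$. So $\tri^kA\in\Lambda$ would give $\GLB\vdash\tri^{k+1}\bot\wedge\Box\tri^{k+1}\bot\imp\tri^k\bot$. Both conjuncts follow from $\Box\tri^k\bot$. By L\"ob's rule $\GLB\vdash\tri^k\bot$, which is false.
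\end{proof}

The hypothesis on the root in Theorem~\ref{th:one} cannot be dropped.

\begin{lemma}\label{lm:sep}
Given disjoint $\Sigma_2$ sets $Y_0,Y_1$, one can effectively find an r.e.\ modal theory $\Lambda$ with IDP such that:
\begin{itemize}
\item[(i)] if $Y_0$ is finite, then $\Lambda$ is realizable in $(T,\Prov)$;
\item[(ii)] if $\Lambda$ is realizable in $(T,\Prov)$, then $Y_0$ and $Y_1$ are separated by a $\Delta_2$ set.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_b=\{i\mid\exists x\,\pi_b(i,x)\}$ with $\pi_b\in\Pi_1$. Rename the variables as $p_i$ and $q_{b,i,x}$. Let $\Lambda$ be generated by all formulas
$$\tri p_i\vee\tri\neg p_i,\qquad\neg\Box q_{0,i,x}\imp p_i,\qquad\neg\Box q_{1,i,x}\imp\neg p_i,$$
and by those variables $q_{b,i,x}$ for which $\pi_b(i,x)$ is false.

Put $v(q_{b,i,x})=\top$, and $v(p_i)=\top$ if and only if $i\in Y_0$. If $q_{b,i,x}\in\Lambda$, the translation of the corresponding implication has the refutable premise $\neg\Box\top$. Otherwise $i\in Y_b$, and its conclusion is true under $v$. So Lemma~\ref{lm:slash} gives a root. If $Y_0$ is finite, this root is $\Delta_2$ in $\PA$, and (i) follows from Theorem~\ref{th:one}.

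For (ii), note that $q_{b,i,x}\notin\Lambda$ if $\pi_b(i,x)$ is true. Indeed, all the axioms hold in the two-element algebra where both modalities are constantly $\top$ and $q_{b,i,x}$ has the value of $\neg\pi_b(i,x)$. Now let $*$ realize $\Lambda$, and put $Z:=\{i\mid\nat\models p_i^*\}$. By soundness and (P4), for each $i$ exactly one of $\Prov(p_i^*)$ and $\Prov(\neg p_i^*)$ is true, the first precisely when $i\in Z$. Hence $Z$ is $\Delta_2$. If $\pi_b(i,x)$ holds, then $\neg\Box_Tq_{b,i,x}^*$ is true. So $Y_0\subseteq Z$ and $Y_1\cap Z=\varnothing$.
\end{proof}

For predicates of level at least $2$, Theorem~\ref{th:main} makes realizability a $\Pi_2$ property of an r.e.\ index. At level $1$ no criterion of this complexity exists.

\begin{theorem}\label{th:sigma3}
If $\Prov$ has level $1$, then the set of indices of r.e.\ modal theories realizable in $(T,\Prov)$ is $\Sigma_3$-complete.
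\end{theorem}
\begin{proof}
The set is $\Sigma_3$ by its definition. Fix disjoint $\Sigma_2$ sets $Z_0,Z_1$ that no $\Delta_2$ set separates. Given an r.e.\ set $V$, let $c_0<c_1<\cdots$ list its complement, and put $Y_b:=\{c_k\mid k\in Z_b\text{ and }c_k\text{ exists}\}$. These sets are $\Sigma_2$, uniformly in $V$.

If $V$ is cofinite, then $Y_0$ is finite. Otherwise $k\mapsto c_k$ is a total $\Delta_2$ function, so no $\Delta_2$ set separates $Y_0$ and $Y_1$. Thus the theory of Lemma~\ref{lm:sep} is realizable if and only if $V$ is cofinite, which is a $\Sigma_3$-complete condition.
\end{proof}

\section{More modalities}

Let $I\subseteq\nat$ be finite with $0\in I$. Let $\G_T^I$ be the Lindenbaum algebra of $T$ with the operators $[n]_T$, $n\in I$, listed in increasing order.

The universal theory of $\G_T^I$ depends only on the size of $I$. Indeed, a universal sentence is a conjunction of conditions of the form ``$A=\top$ implies that some $B_j=\top$''. Such a condition holds if and only if $[0]A\imp\bigvee_j[0]B_j$ is true under all realizations. By the second completeness theorem for $\GLP$~\cite{Ign93,Bek11}, the formulas true under all realizations are those that follow by modus ponens from the theorems of $\GLP$ and all instances of reflection. This holds for every sound $T$ and every increasing sequence of levels.

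We say that $\G_T^I$ has the \emph{Shavrukov property} if every r.e.\ model of its universal theory embeds into it recursively. Lemma~\ref{lm:sep} gives one obstruction to this property. Another comes from descending sequences of reflection principles. The following lemma is an instance of the argument of Pakhomov and Walsh~\cite{PW21}.

\begin{lemma}\label{lm:nodesc}
Let $m\geq2$, and let $(\theta_j)$ be a recursive sequence of sentences with $T\vdash\theta_j\imp\la m\ra_T\theta_{j+1}$ for all $j$. Then $\la m\ra_T\theta_0$ is false.
\end{lemma}
\begin{proof}
Let a $\Sigma_1$-formula $Z(x)$ define the set of all $\theta_j$. The $\Pi_2$-sentence
$$\tau:=\forall\phi\,\bigl(Z(\phi)\imp\exists\psi\,(Z(\psi)\wedge\Box_T(\phi\imp\la m\ra_T\psi))\bigr)$$
is true. Put $\chi:=\tau\wedge\exists\phi\,(Z(\phi)\wedge\la m\ra_T\phi)$.

Arguing in $T+\chi$, we find $\psi$ with $Z(\psi)$ and $\la m\ra_T\la m\ra_T\psi$. Since $m\geq2$, both $\tau$ and $Z(\psi)$ are $m$-provable. Hence $\la m\ra_T\chi$. Thus $T\vdash[m]_T\neg\chi\imp\neg\chi$, and L\"ob's theorem for $[m]_T$ gives $T\vdash\neg\chi$. So $\chi$ is false, and so is $\la m\ra_T\theta_0$.
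\end{proof}

At level $1$ such sequences do exist. We adapt the classical construction of a descending sequence of consistency statements, due to Friedman, Smory\'nski and Solovay (see~\cite{PW21}).

\begin{lemma}\label{lm:desc}
There is a recursive sequence $(\psi_j)$ such that $T\vdash\la2\ra_T\top\imp\la1\ra_T\psi_0$ and $T\vdash\psi_j\imp\la1\ra_T\psi_{j+1}$ for all $j$.
\end{lemma}
\begin{proof}
We omit the subscript $T$. Take a $\Pi_2$ fixed point $H(x)\eqv\forall y<x\,\la1\ra H(y)$. By $\Sigma_3$-completeness of $[2]$, the theory $T+\la2\ra\top$ proves $\forall y\,(H(y)\imp\la1\ra H(y))$. By induction it proves $\forall x\,H(x)$.

Write $[1]x$ as $\exists y\,\Prf(y,x)$ with $\Prf\in\Pi_1$. By the diagonal lemma choose $\psi$ such that $T\vdash\psi\eqv\exists x\,(\nu(x)\wedge H(x))$, where the $\Sigma_2$-formula $\nu(x)$ says that $x$ is the least $y$ with $\Prf(y,\gn{\neg\psi})$. Put
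$$\psi_j:=\exists x\,(\nu(x+j)\wedge H(x)).$$
Then $\psi_0$ is equivalent to $\psi$, and $\Sigma_2$-completeness of $[1]$ gives
\begin{equation}\label{eq:step}
T\vdash\nu(x+j)\wedge H(x+1)\imp\la1\ra\psi_j.
\end{equation}
In $T+\la2\ra\top$, the assumption $[1]\neg\psi$ yields an $x$ with $\nu(x)$, and then $\la1\ra\psi$ by~\eqref{eq:step}. This proves the first claim.

In particular $\la1\ra\psi$ is true. So each $\Prf(j,\gn{\neg\psi})$ is a false $\Pi_1$-sentence, and $T\vdash\neg\nu(j)$. Hence $\psi_j$ implies $\exists x\,(\nu(x+j+1)\wedge H(x+1))$, and~\eqref{eq:step} gives $\la1\ra\psi_{j+1}$.
\end{proof}

\begin{theorem}\label{th:all}
Let $T$ be a sound r.e.\ extension of $\PA$, and let $I$ be finite with $0\in I$. The algebra $\G_T^I$ has the Shavrukov property if and only if $I=\{0\}$ or $I=\{0,n\}$ with $n\geq2$.
\end{theorem}
\begin{proof}
The case $I=\{0\}$ is Shavrukov's theorem. The case $I=\{0,n\}$ with $n\geq2$ follows from Theorem~\ref{th:main}, because the $\GLB$ identities and IDP are universal sentences true in $\G_T^I$. In each remaining case we find a set $J\ni0$ of the same size as $I$ such that $\G_T^J$ does not embed recursively into $\G_T^I$. This suffices, since $\G_T^J$ is r.e.\ and has the same universal theory.

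Suppose $1\in I$, and put $J:=\{0,2,3,\dots,|I|\}$. Let $\Lambda$ be the theory of Lemma~\ref{lm:sep} for a pair of sets that no $\Delta_2$ set separates. By Theorem~\ref{th:main} it is realizable in $(T,[2]_T)$. A recursive embedding of $\G_T^J$ into $\G_T^I$ would make it realizable in $(T,[1]_T)$, contrary to that lemma.

Suppose $1\notin I$ and $|I|\geq3$. Let $m<n$ be the two least positive elements of $I$, and put $J:=\{0,1,\dots,|I|-1\}$. A recursive embedding of $\G_T^J$ into $\G_T^I$ would send the sentences of Lemma~\ref{lm:desc} to a recursive sequence $(\theta_j)$ with
$$T\vdash\la n\ra_T\top\imp\la m\ra_T\theta_0,\qquad T\vdash\theta_j\imp\la m\ra_T\theta_{j+1}.$$
By soundness $\la m\ra_T\theta_0$ would be true, contrary to Lemma~\ref{lm:nodesc}.
\end{proof}

\end{document}
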